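\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hcentering,hscale=0.72,vscale=0.8]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\compl}{\mathbb{C}}
\newcommand{\ints}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
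\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Vertex-Transitive Polytopes]{Vertex-Transitive Polytopes\\
That Are Not Orbit Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex polytope is \emph{combinatorially vertex-transitive} if the
automorphism group of its face lattice is transitive on the vertices.
Every orbit polytope has this property, and in dimension at most three
the converse holds up to combinatorial equivalence. We show that the
converse fails in every dimension $d\geq 5$. One counterexample is a
simplicial $5$-polytope with ten vertices. Moreover, Babai's theorem
(1977) that the symmetry group of a vertex-transitive polytope cannot be
abelian of exponent greater than $2$ has no combinatorial counterpart:
almost every cyclic group of even order is the full combinatorial
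symmetry group of a polytope and acts transitively on its vertices.
Finally, we construct a combinatorially vertex-transitive polytope which
has no realization with all vertices on a sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group act on $\reals^d$ by affine maps. The convex hull of a
single orbit is called an \emph{orbit polytope}. These are exactly the
polytopes whose affine symmetries are transitive on the vertices, and
they can be studied by means of representation theory~\cite{FL16}.
Babai~\cite{Babai} determined the groups that occur as the isometry group
of a vertex-transitive polytope, and Friese and Ladisch~\cite{FL18}
solved the corresponding problem for affine symmetry groups. Both
classifications exclude two infinite families: the abelian groups of
exponent greater than $2$, and the generalized dicyclic groups.

A polytope $P$ has a third symmetry group, the automorphism group
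$\Aut(P)$ of its face lattice. Its elements are the
\emph{combinatorial symmetries} of $P$. Every finite group is of the form
$\Aut(P)$, by results of Schulte and Williams~\cite{SW} and
Doignon~\cite{Doignon}. We call $P$ \emph{combinatorially
vertex-transitive} if $\Aut(P)$ is transitive on the vertices.
A \emph{realization} of $P$ is any polytope with the same face lattice.

For an example, take the convex hull of $n\geq 6$ points on the moment
curve in $\reals^4$. It will usually have no nontrivial affine symmetry,
but Gale's evenness condition shows that it is combinatorially
vertex-transitive. The hidden symmetry has a geometric explanation, since
the orbit polytope with vertices $(e^{2\pi i t/n},e^{4\pi i t/n})$ is
another realization. The subject of this paper is whether such an
explanation always exists: \emph{is every combinatorially
vertex-transitive polytope combinatorially equivalent to an orbit
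polytope?} If so, the theory of orbit polytopes would describe all
vertex-transitive face lattices.

There are several results in favor of a positive answer. All
combinatorial symmetries of $P$ become isometries in a suitable
realization if $\dim P\leq 3$ (Mani~\cite{Mani}), if $P$ has at most
$\dim P+3$ vertices (Perles, see~\cite[Chapter~6]{Gruenbaum}), or if
$\Aut(P)$ has one or two orbits on flags (McMullen~\cite{McMullen},
Matteo~\cite{Matteo}). On the other hand, Bokowski, Ewald and
Kleinschmidt~\cite{BEK} found a $4$-polytope with a combinatorial
symmetry that is affine in no realization, and
Paffenholz~\cite{Paffenholz} gave an infinite series of such polytopes.
This does not decide our question, which concerns only polytopes with one
orbit of vertices, and which asks only that \emph{some} transitive
subgroup be realized. We have not found an answer in the literature. Our
first result is that the answer is negative.

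\begin{introthm}\label{ithm:main}
For every $d\geq 5$, there are infinitely many combinatorial types of
combinatorially vertex-transitive $d$-polytopes which have no realization
as an orbit polytope. One example is the convex hull of the cyclic shifts
of the two vectors
\[ (1,0,0,0,0)\quad\text{and}\quad(0,-2,8,4,-3)\,, \]
a simplicial $5$-polytope with ten vertices.
\end{introthm}

This small polytope falls within the range of computer enumerations by
K\"ohler and Lutz~\cite{KL} and by Firsching~\cite{Firsching}, so we do
not claim that its combinatorial type is new. Our proof can be checked by
hand.

The five-dimensional examples cannot be orbit polytopes because their
combinatorial symmetry groups are among those excluded by Babai. Thus
Babai's problem has a substantially different answer in the combinatorial
setting.

\begin{introthm}\label{ithm:cyclic}
Let $n$ be an even number which is neither a power of\/ $2$ nor twice a
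prime, or let $n=10$. Then there is a combinatorially vertex-transitive
polytope $P$ with $n$ vertices such that $\Aut(P)$ is cyclic of order
$n$. If $6\mid n$ or $n=10$, then $P$ can be chosen of dimension~$5$.

Moreover, every finite abelian group is a direct factor of an abelian
group $\Aut(P)$, where $P$ is combinatorially vertex-transitive.
\end{introthm}

A polytope is \emph{inscribable} if it has a realization with all
vertices on a sphere. Orbit polytopes and all their faces are
inscribable. Even this weak consequence of transitivity is not forced by
the face lattice.

\begin{introthm}\label{ithm:inscribed}
There is a combinatorially vertex-transitive polytope which is not
inscribable. In particular, it is not combinatorially equivalent to any
face of an orbit polytope.
\end{introthm}

By polarity, Theorem~\ref{ithm:main} also yields combinatorially
facet-transitive polytopes with no facet-transitive realization. Our
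results leave dimension $4$ open, and Theorem~\ref{ithm:cyclic} is not a
complete classification (see Questions~\ref{q:four}
and~\ref{q:groups}).

The constructions share one idea. We perturb a symmetric configuration
so that some determinant becomes positive, and so do all its images under
the group. No symmetric perturbation can achieve this, but an asymmetric
one does so by an effect of second order. Related phenomena for
point and line arrangements are due to Shor~\cite{Shor} and
Richter-Gebert~\cite{RG}. The other tools are classical: Gale transforms
and the Lawrence construction~\cite[Lecture~6]{Ziegler}, Cayley
polytopes~\cite{HRS}, and von Staudt's constructions of sums and
products. The symmetric polytopes that we perturb are relatives of
Smilansky's bi-cyclic polytopes~\cite{Smilansky}.

Section~\ref{sec:comb} collects elementary facts on combinatorial
symmetries. The polytope with ten vertices is treated in
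Section~\ref{sec:ten}, and the infinite series in
Section~\ref{sec:cyclic}. In Section~\ref{sec:products} we complete the
proofs of Theorems~\ref{ithm:main} and~\ref{ithm:cyclic}.
Section~\ref{sec:cayley} contains a general construction of
combinatorially vertex-transitive polytopes with a prescribed face, which
we use in Section~\ref{sec:inscribed} to prove
Theorem~\ref{ithm:inscribed}.

\section{Combinatorial symmetries}\label{sec:comb}

Throughout, we identify a face with its set of vertices, or with the set
of their labels. Thus $\Aut(P)$ is the group of vertex permutations which
map facets to facets. We write $\ints_n=\ints/n\ints$.

The following observation is Babai's~\cite{Babai}; see
also~\cite[Theorem~C]{FL18}.

\begin{lemma}\label{lm:babai}
If $\Aut(P)$ is abelian of exponent greater than $2$, then $P$ has no
realization as an orbit polytope.
\end{lemma}
\begin{proof}
Suppose that $P=\conv(Gv)$, where $G$ acts faithfully on the affine hull
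of $P$. Then $G\leq\Aut(P)$. Transitive abelian permutation groups are
regular, so $G=\Aut(P)$. Take the barycenter as origin and choose a
$G$-invariant inner product. Since $G$ is abelian, we have
$\langle g^{-1}v,h^{-1}v\rangle=\langle hv,gv\rangle$ for $g,h\in G$.
Hence $gv\mapsto g^{-1}v$ extends to an isometry of $P$. This isometry
fixes $v$ and is not the identity, which contradicts regularity.
\end{proof}

\begin{lemma}\label{lm:cyclic}
Let $P$ have vertex set $\ints_n$, where $n\geq3$. Suppose that all
translations are combinatorial symmetries, that $t\mapsto -t$ is not, and
that $\Aut(P)$ permutes the pairs $\{t,t+1\}$. Then $\Aut(P)$ is the
group of translations.
\end{lemma}
\begin{proof}
The group $\Aut(P)$ is a proper subgroup of the dihedral group of order
$2n$ and contains the translations.
\end{proof}

We also need to know what happens to the facets when the vertices are
moved slightly.

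\begin{lemma}\label{lm:perturb}
Let $P\subseteq\reals^d$ be a $d$-polytope with vertices $v_t$, and let
$P'$ be the convex hull of points $v_t'$ sufficiently close to the $v_t$.
Then the $v_t'$ are the vertices of $P'$, and the following hold.
\begin{enumthm}
\item Every facet of $P'$ is contained in a facet of $P$.
\item If a facet of $P$ is a face of $P'$, then it is a facet of $P'$.
This applies to every facet of $P$ which is a simplex.
\item Let $D$ be a facet of $P$ with $d+1$ vertices, whose affine
dependence $\sum_{s\in D}\alpha_sv_s=0$ has no zero coefficient. Suppose
that $D\setminus\{s\}$ is a facet of $P'$ for one $s$ with $\alpha_s>0$.
Then the facets of $P'$ contained in $D$ are exactly the sets
$D\setminus\{s\}$ with $\alpha_s>0$.
\end{enumthm}
\end{lemma}
\begin{proof}
Being a vertex is an open condition. Part~(i) holds because a limit of
supporting hyperplanes is a supporting hyperplane. For~(ii), note that
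affinely independent points remain independent, and that the hyperplane
through $d$ independent points varies continuously.

In~(iii), let $f$ be an affine function which vanishes on $D$ and is
negative on the other vertices of $P$. Any $d$ points of $D$ are affinely
independent. So for $s\in D$ there is an affine function $f_s$ close to
$f$ which vanishes at $v_t'$ for $t\in D\setminus\{s\}$, and
$D\setminus\{s\}$ is a facet of $P'$ if and only if $f_s(v_s')<0$. Choose
a vector $u$ along which $f$ increases. Projecting along $u$, we find
numbers $\alpha_t'$ close to $\alpha_t$ and a number $\eta$ with
\[ \sum_{t\in D}\alpha_t'=0\quad\text{and}\quad
   \sum_{t\in D}\alpha_t'v_t'=\eta u\,. \]
Applying $f_s$ shows that $\alpha_s'f_s(v_s')$ has the sign of $\eta$,
for every $s\in D$. The hypothesis gives $\eta<0$, and the claim follows.
\end{proof}

\section{A polytope with ten vertices}\label{sec:ten}

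We index the coordinates of $\reals^5$ by $\ints_5$. Let $a_j$ and $b_j$
be obtained from
\[ a_0=(1,0,0,0,0)\quad\text{and}\quad b_0=(0,-2,8,4,-3) \]
by shifting the coordinates cyclically $j$ places to the right, and let
$P_{10}$ be the convex hull of these ten points. We give $a_j$ the label
$2j\in\ints_{10}$ and $b_j$ the label $2j+5$.

\begin{prp}\label{prp:ten}
The polytope $P_{10}$ has dimension $5$, and its facets are the $42$
translates of the sets
\[ \{0,2,4,6,8\},\ \{0,1,2,3,4\},\ \{0,1,2,4,5\},\ \{0,1,2,5,6\},\
   \{0,2,4,5,6\}\,. \]
\end{prp}
\begin{proof}
Set
\[ w=(0,3,-4,-8,2)\quad\text{and}\quad w'=(0,568,-502,-56,537)\,, \]
and write $*$ for cyclic convolution. One computes
\[ w*w'=(6987,-2704,-2704,-2704,-2704)\,. \]
A linear form $c$ takes the values $c_j$ on the points $a_j$, and the
values $y_j$ on the points $b_j$, where $y=-w*c$. Consequently,
\begin{equation}\label{eq:inverse}
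 y=-w*c\quad\text{and}\quad 9691\,c\equiv-w'*y
 \quad\text{modulo constant vectors}.
\end{equation}
In particular, the $a_j$ and the $b_j$ span two $4$-simplices, lying in
the parallel hyperplanes with coordinate sums $1$ and $7$. So $P_{10}$
has dimension $5$ and these simplices are facets. By adding a multiple of
the coordinate sum to $c$, we can make the maxima of $c$ on the two
simplices equal. Hence the proper faces meeting both simplices are the
sets
\[ \{a_j\colon c_j\text{ is maximal}\}\cup
   \{b_j\colon y_j\text{ is maximal}\}\,,\qquad c\text{ not constant}. \]
A facet has at least five vertices, so at least three of them lie in one
simplex.

Suppose that at least three lie among the $a_j$. Up to a cyclic shift and
an additive constant, we have $c=-\alpha a_0-\beta a_r$, where
$r\in\{1,2\}$, $\alpha>0$ and $\beta\geq0$. Then
$y_j=\alpha w_j+\beta w_{j-r}$. We use only the inequalities
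\begin{equation}\label{eq:w}
 w_1>w_4>w_0=0>w_2,\,w_3\quad\text{and}\quad w_4(w_1-w_2)>w_1^2\,.
\end{equation}
If $\beta=0$, then the maximum of $y$ is attained only at $j=1$. Let
$\beta>0$. For $r=1$ we have $y_3<y_0$ and $y_4<y_1$. The three remaining
points $(w_j,w_{j-1})$ are $(w_1,0)$, $(0,w_4)$ and $(w_2,w_1)$, and the
second lies above the segment joining the other two. So as $\beta/\alpha$
increases, the maximum passes from $j=1$ to $j=0$ and then to $j=2$. For
$r=2$ we have $y_0,y_2,y_4<y_1$, and the maximum passes from $j=1$ to
$j=3$. The resulting faces with at least five vertices are
\begin{gather*}
 \{a_1,a_2,a_3,a_4,b_1\},\qquad \{a_2,a_3,a_4,b_0,b_1\},\\
 \{a_2,a_3,a_4,b_0,b_2\},\qquad \{a_1,a_3,a_4,b_1,b_3\}.
\end{gather*}
In terms of labels, these are translates of the last four sets in the
statement.

The vector $w'$ also satisfies~\eqref{eq:w}. By~\eqref{eq:inverse}, the
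case of at least three points $b_j$ therefore gives the same list with
$a$ and $b$ interchanged. All these faces have exactly five vertices, so
they are facets. Finally, the cyclic shift adds $2$ to the labels, and
interchanging $a$ and $b$ adds $5$.
\end{proof}

\begin{co}\label{co:ten}
The group $\Aut(P_{10})$ is the group of translations of $\ints_{10}$.
\end{co}
\begin{proof}
By Proposition~\ref{prp:ten}, translations are combinatorial symmetries,
and the negative of the facet $\{0,1,2,4,5\}$ is not a facet. Two vertices
at cyclic distance $1$, $2$, $3$, $4$, $5$ lie in $12$, $10$, $6$, $10$,
$8$ common facets, respectively. Now apply Lemma~\ref{lm:cyclic}.
\end{proof}

\section{Cyclic groups as combinatorial symmetry groups}\label{sec:cyclic}

In this section, $\ell\geq3$ is odd and $m\geq2$. We set
\[ k=2\ell,\qquad n=km,\qquad \phi=2\pi/n,\qquad\theta=2\pi/\ell\,. \]
Notice that $\ell\phi\leq\pi/2$ and $0<\theta-\phi<\theta+\phi<\pi$. A
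\emph{class} is a residue class modulo $k$ in $\ints_n$. For complex
numbers $z$, $w$ near $1$ and $t\in\ints_n$, define
\[ (p_t,\gamma_t)=\begin{cases}
   (e^{i\phi t},\,e^{i\theta t}) & \text{if $t$ is even,}\\
   (ze^{i\phi t},\,we^{i\theta t}) & \text{if $t$ is odd.}
   \end{cases} \]
Then $\gamma_t$ depends only on the class of $t$, and
$\sum_{j\in\ints_k}\gamma_j=0$. Choose points $q_j\in\reals^{k-3}$
($j\in\ints_k$), depending continuously on $w$, whose Gale transform is
$(\gamma_j)$. This means that the affine functions on the points $q_j$
are exactly the functions $T\colon\ints_k\to\reals$ with
$\sum_jT(j)\gamma_j=0$. (For $\ell=3$, the $q_j$ are the vertices of an
octahedron.) Let $P(z,w)$ be the convex hull of the points
\[ v_t=(p_t,q_t)\in\compl\times\reals^{k-3}\,,\qquad t\in\ints_n\,. \]
The affine functions on these points are
\begin{equation}\label{eq:affine}
 f(t)=\re(cp_t)+T(t)\,,\qquad c\in\compl,\quad
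 \sum_{j\in\ints_k}T(j)\gamma_j=0\,.
\end{equation}
For $c\neq0$ the first summand does not have period $k$, because
$m\geq2$. So $P(z,w)$ has dimension $k-1$.

If we replace $t$ by $t+1$ and $(z,w)$ by $(z^{-1},w^{-1})$, then all
$p_t$ are multiplied by $e^{i\phi}z^{-1}$, and all $\gamma_t$ by
$e^{i\theta}w^{-1}$. By~\eqref{eq:affine}, this shows:
\begin{equation}\label{eq:shift}
 t\mapsto t+1\ \text{ is an affine isomorphism }\
 P(z,w)\to P(z^{-1},w^{-1})\,.
\end{equation}
In particular, $P(1,1)$ is an orbit polytope of $\ints_n$ with $n$
vertices.

To describe the faces, put
\[ h_c(j)=\max_{t\equiv j\ (k)}\re(cp_t)\quad\text{and}\quad
   H(c)=-\sum_{j\in\ints_k}h_c(j)\gamma_j\,. \]

\begin{lemma}\label{lm:faces}
The faces of $P(z,w)$ arise as follows. Choose $c\in\compl$ and numbers
$\sigma_j\geq0$ with $\sum_j\sigma_j\gamma_j=H(c)$. From each class $j$
with $\sigma_j=0$, take the elements $t$ at which $\re(cp_t)$ is maximal.
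\end{lemma}
\begin{proof}
For $f$ as in~\eqref{eq:affine}, let $\sigma_j=-h_c(j)-T(j)$. Then
$f\leq0$ if and only if all $\sigma_j\geq0$, and the condition on $T$
becomes $\sum_j\sigma_j\gamma_j=H(c)$. The set in the statement is the
zero set of $f$.
\end{proof}

\begin{lemma}\label{lm:H}
There are real numbers $X$, $X'$, $Y$ with $X$, $Y$, $X+X'>0$ such that,
for $(z,w)$ near $(1,1)$,
\[ H(z^{-1})=Xw+X'\re(z^{-1})-iY\im(z^{-1})\,. \]
\end{lemma}
\begin{proof}
Let $c=z^{-1}$. For odd $t$ we have $\re(cp_t)=\cos\phi t$, and for even
$t$ we have $\re(cp_t)=\re(c)\cos\phi t-\im(c)\sin\phi t$. Each class
attains its maximum at its representative in $-\ell<t\leq\ell$. (The
class of $\ell$ attains it at both $\ell$ and $-\ell$, and the other
maxima are unique.) Summing over this range, we obtain the formula with
\begin{gather*}
 X=-\sum_{t\text{ odd}}\cos\phi t\cos\theta t\,,\qquad
 X'=-\sum_{t\text{ even}}\cos\phi t\cos\theta t\,,\\
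 Y=-\sum_{t\text{ even}}\sin\phi t\sin\theta t\,.
\end{gather*}
In the same range, the sum of $\cos\beta t$ is $\sin\ell\beta\,\csc\beta$
over even $t$, and $\sin\ell\beta\,\cot\beta$ over odd $t$. Take
$\beta=\theta\pm\phi$ and write $\kappa=\frac12\sin\ell\phi>0$. Then
\begin{align*}
 X&=\kappa\bigl(\cot(\theta-\phi)-\cot(\theta+\phi)\bigr)\,,\\
 Y&=\kappa\bigl(\csc(\theta-\phi)+\csc(\theta+\phi)\bigr)\,,\\
 X+X'&=\kappa\Bigl(\cot\frac{\theta-\phi}2-\cot\frac{\theta+\phi}2\Bigr)\,,
\end{align*}
and these numbers are positive.
\end{proof}

Call a subset of $\ints_n$ \emph{large} if it is the complement of three
classes $j$ whose numbers $e^{i\theta j}$ span a triangle with $0$ in its
interior. For $x\in\ints_n$, set
\[ A_x=\{x+s\colon |s|<\ell\}\quad\text{and}\quad
   D_x=\{x+s\colon 0<|s|\leq\ell\}\,. \]

\begin{lemma}\label{lm:base}
The large sets and the sets $A_x$ and $D_x$ are facets of $P(1,1)$. The
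$A_x$ are simplices. Every other facet is a simplex containing two
vertices from the same class.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lm:faces}. The $\gamma_j$ are the $\ell$-th roots of
unity, each occurring twice, and no two of them are opposite. So the
maximal proper faces obtained from $c=0$ are the large sets.

For $c\neq0$, we may assume by~\eqref{eq:shift} that $c=e^{-i\phi\xi}$
with $0\leq\xi<1$. The map $H$ is $\reals$-linear on the sector spanned by
$1$ and $e^{-i\phi}$, since the maxima are attained at
$-\ell<t\leq\ell$ throughout. We have $H(1)>0$ by Lemma~\ref{lm:H}, and
$H(e^{-i\phi})=e^{i\theta}H(1)$. Thus for $0<\xi<1$, the vector $H(c)$
lies strictly between the rays through $\gamma_0$ and $\gamma_1$, and at
least two $\sigma_j$ are positive. As every class has a unique maximum,
the face has at most $k-2$ vertices and is not a facet.

For $\xi=0$, the maxima are attained at the $k+1$ elements $t$ with
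$|t|\leq\ell$. If only one $\sigma_j$ is positive, then $j=0$ or $j=\ell$.
Both cases occur, and they give $D_0$ and $A_0$. Otherwise, the face can
have $k-1$ or more vertices only if exactly two $\sigma_j$ are positive
and $\sigma_\ell=0$. Then it has exactly $k-1$ vertices, including $\ell$
and $-\ell$.

None of the large sets, the $A_x$ and the $D_x$ is properly contained in
another face of this list. Indeed, $A_x$ and $D_x$ meet $k-1$ classes, a
large set contains $k-3\geq3$ full classes, and no $D_x$ contains $k-1$
consecutive elements. So they are facets. A facet with $k-1$ vertices is
a simplex.
\end{proof}

The facet $D_0$ of $P(1,1)$ has $k$ vertices and dimension $k-2$, so it
has a unique affine dependence up to scalars. It is
\begin{equation}\label{eq:dependence}
 \sum_{s\in D_0}\alpha_sv_s=0\,,\qquad \alpha_{-s}=-\alpha_s\,,\qquad
 \alpha_s=\sin\theta s\quad(0<s<\ell)\,,
\end{equation}
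where $\alpha_\ell$ is defined by
$\sum_{s=1}^{\ell}\alpha_s\sin\phi s=0$. To verify this, use
$q_\ell=q_{-\ell}$ and $\sum_j\sin(\theta j)\,q_j=0$. Pairing $s$ with
$\ell-s$, and using that $\sin\phi s$ is increasing on $[0,\ell]$, we see
that $\sum_{s=1}^{\ell-1}\sin\theta s\sin\phi s<0$. Thus $\alpha_\ell>0$.
The other coefficients are nonzero as $\ell$ is odd.

The next lemma is the main step. It splits all the facets $D_x$ in the
same way, although the perturbation distinguishes even from odd $x$.

\begin{lemma}\label{lm:chiral}
There are pairs $(z,w)$ arbitrarily close to $(1,1)$ such that
$D_x\setminus\{x+1\}$ is a facet of $P(z,w)$ for all $x\in\ints_n$.
\end{lemma}
\begin{proof}
Let
\[ L(z,w)=\im H(z^{-1})=X\im(w)-Y\im(z^{-1})\,. \]
Suppose that $(z,w)$ is close to $(1,1)$ and that $L(z,w)>0$. Then
$H(z^{-1})$ is close to a positive real number and lies in the upper half
plane, so it is a combination of $\gamma_0$ and $\gamma_1$ with positive
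coefficients. By Lemma~\ref{lm:faces} with $c=z^{-1}$, the set
$D_0\setminus\{1\}$ is a face. Its $k-1$ points are affinely independent
by~\eqref{eq:dependence}, so it is a facet. In view of~\eqref{eq:shift},
it therefore suffices to arrange that $L(z,w)>0$ and
$L(z^{-1},w^{-1})>0$.

Choose $r>1$ close to $1$, and small angles $\psi$, $\psi'>0$ with
$X\sin\psi=Y\sin\psi'=:\eps$. For $w=re^{i\psi}$ and $z=re^{-i\psi'}$, we
get
\[ L(z,w)=\eps r-\eps r^{-1}>0\,,\qquad
   L(z^{-1},w^{-1})=-\eps r^{-1}+\eps r>0\,.\qedhere \]
\end{proof}

\begin{thm}\label{thm:cyclic}
Let $\ell\geq3$ be odd, $m\geq2$ and $n=2\ell m$. There is a polytope $P$
of dimension $2\ell-1$ with vertex set $\ints_n$ such that $\Aut(P)$ is
the group of translations. At least $n$ facets of $P$ are simplices.
\end{thm}
\begin{proof}
Let $P=P(z,w)$, with $(z,w)$ as in Lemma~\ref{lm:chiral} and sufficiently
close to $(1,1)$. A triangle which contains $0$ in its interior still
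does so after a small perturbation. Hence the large sets are faces of $P$
by Lemma~\ref{lm:faces}. Now Lemma~\ref{lm:perturb} determines all facets
of $P$. They are those of $P(1,1)$, except that each $D_x$ is replaced by
the simplices $D_x\setminus\{x+s\}$ with $\alpha_s>0$. This list is
invariant under translations. It contains $D_0\setminus\{1\}$, but not
$D_0\setminus\{-1\}$, so $t\mapsto-t$ is not a combinatorial symmetry.

The large sets are the only facets which are not simplices, since
$(k-3)m>k-1$. Two vertices lie in the same class if and only if they lie
in the same large sets. Indeed, every class $j$ belongs to a triple of
classes that defines a large set, and any other member $j'$ of this triple
can be replaced by $j'+\ell$. Therefore $\Aut(P)$ permutes the classes,
and so it permutes the facets which meet each class at most once. By
Lemma~\ref{lm:base} and since $\alpha_\ell>0$, these facets are the sets
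\[ A_x\quad\text{and}\quad
   B_x=\{x+s\colon -\ell\leq s<\ell,\ s\neq0\}\,. \]
Two vertices at cyclic distance $1$ lie in $k-2$ of the sets $A_x$ and in
$k-3$ of the sets $B_x$. Two vertices at larger distance lie in at most
$k-3$ sets of each kind. Thus $\Aut(P)$ permutes the pairs $\{t,t+1\}$,
and Lemma~\ref{lm:cyclic} applies.
\end{proof}

\section{Higher dimensions and abelian groups}\label{sec:products}

For a multiple $n\geq12$ of $6$, let $P_n$ be the $5$-polytope from
Theorem~\ref{thm:cyclic} with $\ell=3$.

\begin{lemma}\label{lm:product}
If a face of a product $Q_1\times\dots\times Q_r$ is combinatorially
equivalent to $P_n$, then it is the product of a face of one $Q_i$ with
vertices of the other factors.
\end{lemma}
\begin{proof}
Faces of a product are products of faces. A $5$-dimensional product of
two polytopes of positive dimension has at most two facets which are
simplices, whereas $P_n$ has at least $n$.
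\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:main}]
The assertion on $P_{10}$ follows from Proposition~\ref{prp:ten},
Corollary~\ref{co:ten} and Lemma~\ref{lm:babai}. For $d\geq5$, let
$\Delta$ be a simplex of dimension $d-5$. The polytopes $P_n\times\Delta$
with $n=12,18,24,\dots$ are combinatorially vertex-transitive and have
different numbers of vertices.

By Lemma~\ref{lm:product}, the faces of $P_n\times\Delta$ equivalent to
$P_n$ are the faces $P_n\times\{v\}$, where $v$ is a vertex of $\Delta$.
They partition the vertex set. So if a group acts affinely and
vertex-transitively on a realization of $P_n\times\Delta$, then the
stabilizer of one such face is transitive on the vertices of that face.
This realizes $P_n$ as an orbit polytope, contrary to
Lemma~\ref{lm:babai}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:cyclic}]
The case $n=10$ is Corollary~\ref{co:ten}. If $n$ is even, but neither a
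power of $2$ nor twice a prime, then Theorem~\ref{thm:cyclic} applies with
any odd prime divisor $\ell$ of $n$. For $6\mid n$ we take $\ell=3$.

Now let $n_1,\dots,n_r\geq12$ be distinct multiples of $6$, and let
$P=P_{n_1}\times\dots\times P_{n_r}$. By Lemma~\ref{lm:product}, every
combinatorial symmetry of $P$ permutes the fibers in the $i$-th
direction, for each $i$. Two vertices have the same $i$-th coordinate if
and only if they are joined by a chain of fibers in the other directions.
So the symmetry acts on each coordinate separately, and
\[ \Aut(P)=\ints_{n_1}\times\dots\times\ints_{n_r}\,. \]
A finite abelian group is a product of cyclic groups of prime power
orders $q_1,\dots,q_r$. We can choose the $n_i$ so that $n_i/q_i$ is an
integer prime to $q_i$, and then the given group is a direct factor of
$\Aut(P)$.
\end{proof}

Mani's theorem and Theorem~\ref{ithm:main} leave one dimension undecided.

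\begin{ques}\label{q:four}
Does every combinatorially vertex-transitive $4$-polytope have a
realization as an orbit polytope?
\end{ques}

The facets $D_x$ of $P(1,1)$ fail to be simplices for a reason that
depends on $n$ being even, so our method says nothing about groups of odd
order.

\begin{ques}\label{q:groups}
Is there a combinatorially vertex-transitive polytope $P$ such that
$\Aut(P)$ is cyclic of odd prime order, or generalized dicyclic?
\end{ques}

\section{Cayley polytopes}\label{sec:cayley}

Let $R_i$ ($i\in I$) be finitely many polytopes in a real vector space
$U$. Their \emph{Cayley polytope} is
\[ \Cay(R_i)_{i\in I}=\conv\bigcup_{i\in I}R_i\times\{e_i\}
   \subseteq U\times\reals^I\,, \]
where the $e_i$ are the standard basis vectors. We call the $R_i$ its
\emph{blocks}. Translating a block does not change the affine type of the
Cayley polytope. For a linear form $c$ on $U$, let $R_i^c$ be the face of
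$R_i$ on which $c$ is maximal. A linear form on $U\times\reals^I$ can add
an arbitrary constant to $c$ on each block. Hence the nonempty faces are
exactly the polytopes
\begin{equation}\label{eq:cayley}
 \Cay(R_i^c)_{i\in J}\,,\qquad c\in U^*,\quad \emptyset\neq J\subseteq I\,.
\end{equation}

The following construction makes different blocks equivalent to each
other, without requiring any symmetry to be affine.

\begin{prp}\label{prp:homog}
Let $C=\Cay(R_i)_{i\in I}$. Suppose that a subgroup $K\leq\Aut(C)$
permutes the blocks, and that the vertices of each block lie in a single
$K$-orbit. Then $C$ is affinely isomorphic to a face of a combinatorially
vertex-transitive polytope.
\end{prp}
\begin{proof}
Let $r$ be the number of $K$-orbits on $I$. It is also the number of
orbits on the vertices of $C$. Let $\Omega\subseteq I^r$ be the set of
tuples whose entries lie in $r$ different orbits, and define
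\[ P=\Cay\bigl(R_{i_1}\times\dots\times R_{i_r}\bigr)_{(i_1,\dots,i_r)\in\Omega}\,, \]
with blocks in $U^r$. The vertices of $P$ are the $r$-tuples of vertices
of $C$ whose entries lie in different orbits. The wreath product
$K\wr S_r$ acts transitively on these tuples.

For $c\in U^*$, let $F_c=\Cay(R_i^c)_{i\in I}$. The $F_c$ are precisely
the faces of $C$ which meet every block, so they are permuted by $K$.
By~\eqref{eq:cayley}, a face of $P$ is given by forms $c_1,\dots,c_r$ and
a subset $J\subseteq\Omega$. It consists of the tuples of vertices in
$F_{c_1}\times\dots\times F_{c_r}$ whose tuple of blocks belongs to $J$.
This description is invariant under $K\wr S_r$. Thus $P$ is
combinatorially vertex-transitive.

Finally, take $c_1=0$, and take $c_2,\dots,c_r$ generic, so that each of
them selects a single vertex of every $R_i$. Let $J$ contain exactly one
tuple with first entry $i$, for each $i\in I$. The corresponding face is
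the Cayley polytope of translates of the $R_i$.
\end{proof}

\section{A vertex-transitive polytope that is not inscribable}
\label{sec:inscribed}

Faces of inscribed polytopes are inscribed. So it remains to find a
Cayley polytope which satisfies the hypothesis of
Proposition~\ref{prp:homog} and is not inscribable. Its face lattice will
encode equations between slopes, by the following form of von Staudt's
constructions.

\begin{lemma}\label{lm:staudt}
Let $s_1,\dots,s_4$ be distinct nonzero real numbers. Consider quadruples
of distinct points $A_1,\dots,A_4\in\reals^2$ such that $A_3A_4$ is
vertical, and $A_1A_3$, $A_2A_4$, $A_1A_4$, $A_2A_3$ have slopes $s_1$,
$s_2$, $s_3$, $s_4$, respectively.
\begin{enumthm}
\item There is one with $A_1A_2$ horizontal if and only if
$s_1s_2=s_3s_4$.
\item There is one with $A_1A_2$ vertical if and only if
$s_1+s_2=s_3+s_4$.
\end{enumthm}
The points can be chosen to depend continuously on the slopes.
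\end{lemma}
\begin{proof}
After a translation and a scaling, we have $A_1=(-1,0)$, $A_3=(0,s_1)$ and
$A_4=(0,s_3)$. Then $A_2=(-s_1/s_4,0)$ in the first case, and
$A_2=(-1,s_1-s_4)$ in the second. The slope of $A_2A_4$ is $s_3s_4/s_1$ or
$s_3+s_4-s_1$, respectively.
\end{proof}

We consider the six equations
\begin{equation}\label{eq:system}
\begin{aligned}
 x_1+x_2&=x_3+x_4\,, & y_1a^*&=x_1b^*\,, & y_3b&=x_3a\,,\\
 y_1+y_2&=y_3+y_5\,, & y_2a^*&=x_2b^*\,, & y_4b&=x_4a\,.
\end{aligned}
\end{equation}
For $a^*,b\neq0$, they imply
\begin{equation}\label{eq:defect}
 y_5-y_4=\Bigl(\frac{b^*}{a^*}-\frac ab\Bigr)(x_1+x_2)\,.
\end{equation}
For a small real parameter $\eps$, take the solution determined by
\[ a=2,\quad a^*=-\tfrac12,\quad b=e^{\eps},\quad b^*=-e^{\eps},\quad
   x_1=3,\quad x_2=-3+\eps,\quad x_3=4\,. \]
Then $y_5-y_4=4\eps\sinh\eps$, which is positive for both signs of
$\eps$. Let $S$ be the set of the twelve symbols
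\[ 0,\ a,\ b,\ x_1,\dots,x_4,\ y_1,\dots,y_5\,. \]
Their values at $\eps=0$ are $0,2,1,3,-3,4,-4,6,-6,8,-8,-8$. For $s\in S$
define $s^*(\eps)=-1/s(-\eps)$. This gives $0^*=\infty$ and agrees with
the above values of $a^*$ and $b^*$. Among the $24$ slopes $s$ and $s^*$,
the only coincidences at $\eps=0$ are $y_4=y_5$ and $y_4^*=y_5^*$. Hence
\emph{for small $\eps\neq0$, the $24$ slopes are distinct, and their order
does not depend on $\eps$.}

Let $U=\compl^7$, regarded as a real vector space. We identify the first
coordinate axis $W=\compl$ with $\reals^2$, and write $f_1,\dots,f_6$ for
the other standard basis vectors. We define $36$ vectors in $U$, all
depending continuously on $\eps$:
\begin{itemize}
\item the vectors $d_s=1+is\in W$, for $s\in S$;
\item for $r=1,\dots,6$, the four vectors $A_j+f_r$, where
$A_1,\dots,A_4\in W$ are the points which Lemma~\ref{lm:staudt} attaches
to the $r$-th equation of~\eqref{eq:system}.
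\end{itemize}
For each of these vectors $u$, we add the vector
$u^*(\eps)=i\,u(-\eps)$. Then $d_s^*$ has slope $s^*$, and
\begin{equation}\label{eq:i}
 i\,u(\eps)=u^*(-\eps)\,,\qquad i\,u^*(\eps)=-u(-\eps)\,.
\end{equation}
Altogether we have $24$ vectors in $W$, and twelve quadruples of vectors
outside $W$. The difference of two vectors in a quadruple is a nonzero
multiple of one of the $24$ vectors in $W$. This vector and the sign of
the multiple are independent of $\eps$.

Let $C(\eps)$ be the Cayley polytope whose blocks are the $72$ segments
$[-u,u]$ and $[-u^*,u^*]$, together with the three parallelograms
\[ \conv\{\pm d_s\pm d_s^*\}\,,\qquad s\in\{0,a,b\}\,. \]
We label each vertex by its block and its signs.

\begin{lemma}\label{lm:tau}
For small $\eps\neq0$, the polytope $C(\eps)$ satisfies the hypothesis of
Proposition~\ref{prp:homog}.
\end{lemma}
\begin{proof}
We first show that the labelled face lattice does not depend on $\eps$.
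By~\eqref{eq:cayley}, it is determined by the sign patterns that linear
forms $c$ take on the $72$ vectors. The possible patterns on the $24$
vectors in $W$ are determined by the order of their slopes. Such a
pattern determines the order of the four values of $c$ on each quadruple.
The twelve numbers $c(f_r)$ and $c(if_r)$ can be chosen independently of
each other and of $c|_W$, and each of them shifts the four values on one
quadruple by a common constant. So exactly those sign patterns occur
which are compatible with these orders. This description is independent
of $\eps$.

By~\eqref{eq:i}, multiplication by $i$ and a permutation of the blocks
give an affine isomorphism $C(\eps)\to C(-\eps)$. Composing it with the
identification of labels, we get a combinatorial symmetry $\tau$ of
$C(\eps)$ which permutes the blocks. Its square maps every vertex to its
negative in the same block, and so interchanges the ends of each segment.
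Moreover, $\tau$ preserves each parallelogram. Since $\tau^2$ has no fixed
vertex, $\tau$ permutes the four vertices of a parallelogram cyclically.
Thus we can take $K=\langle\tau\rangle$.
\end{proof}

\begin{lemma}\label{lm:notinscribed}
For small $\eps\neq0$, the polytope $C(\eps)$ is not inscribable.
\end{lemma}
\begin{proof}
Suppose that a realization has all its vertices on the unit sphere.
Represent each vertex $v$ by the vector $(v,1)$. These vectors are
isotropic for the symmetric bilinear form
\[ \beta\bigl((x,t),(x',t')\bigr)=\langle x,x'\rangle-tt'\,. \]
The vertices outside a given block form a face. So there is a linear form
which vanishes on them and is positive on the block. We rescale the
vectors of each block such that its form takes the value $1$ on them. They
remain isotropic.

For a face $F$, let $\Delta(F)$ be the span of the differences of vertices
of $F$ that lie in a common block. The forms just chosen vanish on
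$\Delta(F)$. If $F$ meets $r$ blocks, it follows that
\[ \dim F+1=r+\dim\Delta(F)\,. \]
The same formula holds in $C(\eps)$, so $\dim\Delta(F)$ is the same in
both realizations. We apply this to unions of segments. It shows that the
$72$ direction vectors of the new segments have the same linearly
dependent subsets as the original vectors. We denote them by the same
symbols from now on.

In particular, the $24$ vectors $d_s$, $d_s^*$ are pairwise independent and
span a plane $W'$. Choose coordinates on $W'$ with $d_0=(1,0)$ and
$d_0^*=(0,1)$, and let $s$ and $s^*$ now denote the slopes in these
coordinates. Each quadruple lies outside $W'$ and spans a $3$-space
together with $W'$. After rescaling its vectors, it therefore becomes a
set of four distinct points in an affine plane parallel to $W'$. The line
through two of these points is parallel to the same vector $d_s$ or
$d_s^*$ as before, since these three vectors are still dependent. By
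Lemma~\ref{lm:staudt}, the new slopes satisfy~\eqref{eq:system}.

Next, let $s\in\{0,a,b\}$, and consider an edge of the corresponding
parallelogram in $C(\eps)$. Together with the segment of the same
direction, it forms a face $F$ with $\dim\Delta(F)=1$. So in the new
realization this block is again a parallelogram. Its vertices are $p$,
$p+u$, $p+u'$ and $p+u+u'$, where $u$ and $u'$ are nonzero multiples of
$d_s$ and $d_s^*$. All four vectors are isotropic, and the alternating sum
of their squares under $\beta$ is $2\beta(u,u')$. Thus
\[ \beta(d_s,d_s^*)=0\qquad\text{for }s\in\{0,a,b\}\,. \]
For $s=0$, this says that $\beta$ is diagonal on $W'$, say with entries
$\beta_1$ and $\beta_2$. These are not both zero, because $\beta$ is
positive definite on a hyperplane. The other two equations read
\[ \beta_1+\beta_2\,aa^*=0=\beta_1+\beta_2\,bb^*\,. \]
It follows that $\beta_2\neq0$ and $aa^*=bb^*$. Now~\eqref{eq:defect}
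gives $y_4=y_5$. But $d_{y_4}$ and $d_{y_5}$ are independent, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:inscribed}]
By Lemma~\ref{lm:tau} and Proposition~\ref{prp:homog}, there is a
combinatorially vertex-transitive polytope $P$ with a face affinely
isomorphic to $C(\eps)$. By Lemma~\ref{lm:notinscribed}, $P$ is not
inscribable. An orbit polytope is inscribed in a sphere with respect to
an invariant inner product, and so are all its faces. Hence $P$ is not
combinatorially equivalent to any of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, \emph{Symmetry groups of vertex-transitive
polytopes}, Geom. Dedicata \textbf{6} (1977), 331--337.

\bibitem{BEK} J.~Bokowski, G.~Ewald and P.~Kleinschmidt, \emph{On
combinatorial and affine automorphisms of polytopes}, Israel J. Math.
\textbf{47} (1984), 123--130.

\bibitem{Doignon} J.-P.~Doignon, \emph{Any finite group is the group of
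some binary, convex polytope}, Discrete Comput. Geom. \textbf{59} (2018),
451--460.

\bibitem{Firsching} M.~Firsching, \emph{Realizability and inscribability
for simplicial polytopes via nonlinear optimization}, Math. Program.
\textbf{166} (2017), 273--295.

\bibitem{FL16} E.~Friese and F.~Ladisch, \emph{Affine symmetries of orbit
polytopes}, Adv. Math. \textbf{288} (2016), 386--425.

\bibitem{FL18} E.~Friese and F.~Ladisch, \emph{Classification of affine
symmetry groups of orbit polytopes}, J. Algebraic Combin. \textbf{48}
(2018), 481--509.

\bibitem{Gruenbaum} B.~Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed.,
Springer, 2003.

\bibitem{HRS} B.~Huber, J.~Rambau and F.~Santos, \emph{The Cayley trick,
lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings},
J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem{KL} E.~G.~K\"ohler and F.~H.~Lutz, \emph{Triangulated manifolds
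with few vertices: vertex-transitive triangulations I},
arXiv:math/0506520.

\bibitem{Mani} P.~Mani, \emph{Automorphismen von polyedrischen Graphen},
Math. Ann. \textbf{192} (1971), 279--303.

\bibitem{Matteo} N.~Matteo, \emph{Combinatorially two-orbit convex
polytopes}, arXiv:1411.1782.

\bibitem{McMullen} P.~McMullen, \emph{Combinatorially regular polytopes},
Mathematika \textbf{14} (1967), 142--150.

\bibitem{Paffenholz} A.~Paffenholz, \emph{New polytopes from products},
J. Combin. Theory Ser.~A \textbf{113} (2006), 1396--1418.

\bibitem{RG} J.~Richter-Gebert, \emph{Two interesting oriented matroids},
Doc. Math. \textbf{1} (1996), 137--148.

\bibitem{SW} E.~Schulte and G.~I.~Williams, \emph{Polytopes with
preassigned automorphism groups}, Discrete Comput. Geom. \textbf{54}
(2015), 444--458.

\bibitem{Shor} P.~W.~Shor, \emph{Stretchability of pseudolines is
NP-hard}, in: Applied Geometry and Discrete Mathematics, DIMACS Ser.
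Discrete Math. Theoret. Comput. Sci. \textbf{4}, Amer. Math. Soc., 1991,
531--554.

\bibitem{Smilansky} Z.~Smilansky, \emph{Bi-cyclic $4$-polytopes}, Israel
J. Math. \textbf{70} (1990), 82--92.

\bibitem{Ziegler} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer,
1995.

\end{thebibliography}

\end{document}
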